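\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm]}{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Af}{\mathbf A^f}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bz}{\mathbf z}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title[Strong approximation on an open set]
{Strong approximation on an open set\\ for norm varieties with many non-split fibres}
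\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider integral points on the variety
$$N_{L/\Q}(x)=c\prod_{i=1}^n(t-a_i),$$
where $L$ is any number field, $n$ is arbitrary and the $a_i$ are distinct rational numbers. When $c=1$, or when $n$ is prime to $[L:\Q]$, we prove that the closure of the rational points in the finite adelic points has non-empty interior. Thus the variety has a model over $\Z$ on which every compatible system of congruences is satisfied by an integral point. The result is unconditional, and no prime is inverted.
\end{abstract}

\maketitle

\section{Introduction}

The norm equation
\begin{equation}\label{eq} N_{L/\Q}(x)=q(t), \end{equation}
with $L$ a number field and $q(t)\in\Q[t]$, has long served as a test for local-global methods. Its rational points are known to be controlled by the Brauer--Manin obstruction

$\bullet$ when $L$ is quadratic and $\deg q\leq4$, by descent \cite{CTSSD};

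$\bullet$ when $q$ has two roots, both rational, by the circle method \cite{HBS}, \cite{CTHS};

$\bullet$ when all roots of $q$ are rational, by additive combinatorics \cite{BM}.

\noindent The fibration method of \cite{HW} and \cite{HWW} places such results in a general framework.

Integral points are much less understood. Derenthal and Wei \cite{DW} treat a quartic field with a quadratic polynomial having a root in it, and products of linear forms in two or more variables. Cao, Wei and Xu \cite{CWX} obtain strong approximation with Brauer--Manin obstruction when $L$ embeds in the root field of each factor of $q$, so that all fibres over the $t$-line are split. To allow non-split fibres they assume that $L$ is cyclic and that Schinzel's hypothesis holds; see also \cite{Gun} and \cite{Mit}.

If $q$ has $n$ simple rational roots, an integral point of (\ref{eq}) essentially amounts to $n$ linear polynomials in \emph{one} variable taking norm values simultaneously. For $L=\Q(i)$ this is the $k$-tuples problem for sums of two squares (see \cite{Two}), solved for triples by Hooley \cite{Hoo}. The Maynard--Tao sieve (\cite{May}, \cite{Tho}) makes some of the polynomials in a long list into norms, but too few to contain a given pattern. The recent advances on correlations of multiplicative functions in \cite{Hug} and \cite{Wal} concern two linear forms. For general $n$ there are two difficulties.

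D1: norms have density zero, and the transference principle of Green and Tao \cite{GT} does not apply to linear forms in one variable.

D2: a theorem of Szemer\'edi type produces one pattern out of many, with no say in which, whereas approximation requires every congruence class to be reached.

For D1 we use a substitution which turns the additive pattern into a translation-invariant pattern in a multiplicative group, and prove a transference principle for it (Theorems \ref{system} and \ref{soluble}). For D2 we place many copies of the equation in a configuration so flexible that congruence conditions can be imposed on each copy in turn (\S5).

We use the following notation. From now on $L=L_1\times\cdots\times L_l$ is a product of number fields and $N_L$ is its norm to $\Q$. We write $\mathfrak o_L$ for its ring of integers, $L_p=L\otimes\Q_p$, and $\Af$ for the finite adeles of $\Q$. For a finite set $S$ of primes, $\Z_S$ and $\mathfrak o_{L,S}$ are the rings of $S$-integers. The symbol $\E$ denotes an average, and finite sets carry the uniform measure.

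\begin{defi}
Let $X$ be a variety over $\Q$ and $U\neq\emptyset$ an open subset of $X(\Af)$. We say that $X$ satisfies \emph{strong approximation off $\infty$ on $U$} if $X(\Q)\cap U$ is dense in $U$.
\end{defi}

Our main result is the following (see Corollary \ref{cor-X}).

\begin{thm}\label{main}
Let $a_1,\dots,a_n\in\Q$ be distinct, $n\geq1$, and let $X$ be the affine variety
$$N_L(x)=c\prod_{i=1}^n(t-a_i)\qquad\text{with}\qquad c\in N_L(L^\times)\cdot(\Q^\times)^n .$$
Then $X$ satisfies strong approximation off $\infty$ on a non-empty open subset of $X(\Af)$.
\end{thm}

The condition on $c$ holds if $c=1$, and holds for every $c\neq0$ if $n$ is prime to $[L:\Q]$. In terms of integral points the theorem reads as follows (see Corollary \ref{cor-model}).

\begin{thm}\label{main2}
The variety $X$ of Theorem \ref{main} has an affine model $\mathcal X$ over $\Z$ such that $\mathcal X(\Z)$ is non-empty and dense in $\prod_p\mathcal X(\Z_p)$.
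\end{thm}

Neither Schinzel's hypothesis nor any condition on the Galois group is needed. These theorems fall short of full strong approximation with Brauer--Manin obstruction: we do not determine the whole closure of $X(\Q)$, and the open set and the model are not explicit. We also work only over $\Q$, because we use \cite{BM}.

The paper is arranged as follows. In \S2 we show that norms of ideals from one fixed field suffice for all congruence conditions on $x$. In \S3 we attach weights to a system of linear polynomials, and in \S4 we prove the transference principle. Theorems \ref{main} and \ref{main2} are deduced in \S5.

\section{Norms subject to congruences}

Fix a finite Galois extension $K\neq\Q$ of $\Q$ containing $L_1$, and put $\iota(\alpha)=(N_{K/L_1}\alpha,1,\dots,1)\in L$ for $\alpha\in K$. Then $N_L\circ\iota=N_K$. For $\alpha\in K^\times$ and an integer $m\geq1$, we write $\alpha\equiv1\bmod m$ if $\alpha$ is positive at all real places and $\ord_{\mathfrak p}(\alpha-1)\geq\ord_{\mathfrak p}(m)$ for all $\mathfrak p\mid m$.

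Among the fractional ideals of $K$ prime to $m$, let $P_m$ be the group of ideals $(\alpha)$ with $\alpha\equiv1\bmod m$. Let $J_m$ be the group generated by the ideals $\mathfrak b^\gamma\mathfrak b^{-1}$ with $\gamma\in\Gal(K/\Q)$; its elements have norm $1$. Let $K_m/K$ be the class field of $P_mJ_m$.

\begin{lem}\label{schur}
There is a finite Galois extension $E/\Q$ containing $K$ such that $K_m\subset E\cdot\Q^{ab}$ for all $m$.
\end{lem}

\begin{proof}
The extension $K_m/\Q$ is Galois, and $\Gal(K_m/K)$ is central in its Galois group, of index $[K:\Q]$. By Schur's theorem on groups with centre of finite index, the order of the commutator subgroup is bounded independently of $m$. This order is $[K_m\Q^{ab}:\Q^{ab}]$. Since $K_m\subset K_{m'}$ for $m\mid m'$, we may take for $E$ any $K_m$ which maximizes it.
\end{proof}

We fix $E$, and denote by $\cN$ the set of absolute norms of non-zero ideals of $\mathfrak o_E$. We also fix a positive integer $\ff$, divisible by every prime ramified in $E$, such that for every $p$ the units of $\Z_p$ congruent to $1$ modulo $\ff$ are norms from $(\mathfrak o_E\otimes\Z_p)^\times$.

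The next proposition is a concrete form of the use of auxiliary primes in \cite[\S4]{CWX} and \cite{HWW}.

\begin{prop}\label{norms}
Let $m$ be a positive multiple of $\ff$, and $S$ its set of prime divisors.

(1) There is a power $m'$ of $m$, divisible by $m$, such that every $z\in\cN$ with $z\equiv1\bmod m'$ equals $N_K(\alpha)$ for some $\alpha\equiv1\bmod m$.

(2) There is $\beta\in\mathfrak o_K$ with $\beta\equiv1\bmod m'$, prime to any given non-zero integer, with the following property. If $\alpha\in K^\times$ and $N_K(\alpha)\in\Z_S$, then there is $\alpha'\in\mathfrak o_{K,S}$ with $N_K(\alpha')=N_K(\alpha\beta)$ and $\alpha'/\alpha\equiv1\bmod m$.
\end{prop}

\begin{proof}
(1) By Lemma \ref{schur} we have $EK_m=EA$ with $A=EK_m\cap\Q^{ab}$. As $A$ is unramified at the primes outside $S$, it lies in $\Q(\mu_{m'})$ for a power $m'$ of $m$. If $z$ is the norm of the ideal $\mathfrak A$, then the Artin symbol of $\mathfrak A$ in $E(\mu_{m'})/E$ is trivial. Hence so is that of $N_{E/K}\mathfrak A$ in $K_m/K$. Thus $N_{E/K}\mathfrak A\in P_mJ_m$, and we take norms.

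(2) Choose representatives $\mathfrak c_1,\dots,\mathfrak c_r\in J_m$ of $P_mJ_m/P_m$, prime to the given integer. Choose $\beta$ as in the statement so that all $\beta\mathfrak c_j$ are integral. The Galois group is transitive on the primes above each $p$, so the prime-to-$m$ part of $(\alpha)$ is $\mathfrak a\mathfrak c$ with $\mathfrak a$ integral and $\mathfrak c\in J_m$. For some $j$ we have $\mathfrak c_j\mathfrak c^{-1}=(\epsilon)$ with $\epsilon\equiv1\bmod m$. Then $N_K(\epsilon)=1$, and $\alpha'=\alpha\beta\epsilon$ is as required.
\end{proof}

\section{Weights attached to linear polynomials}

\begin{defi}
A finite family of pairwise non-proportional polynomials $\ell_v(s)=A_vs+B_v\in\Z[s]$, $v\in V$, is \emph{admissible} if $A_v>0$, $\ff\mid A_v$ and $B_v\equiv1\bmod\ff$ for all $v$, and no prime divides all values of $\prod_v\ell_v$. A subset $e\subset V$ is \emph{soluble} if there is $s\in\Z$ with $\ell_v(s)\in\cN$ for all $v\in e$.
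\end{defi}

\begin{defi}
A \emph{weighted system} on $V$ consists of finite probability spaces $\Omega$ and $\Theta$, measure-preserving maps $\pi_v:\Omega\to\Theta$, and functions $F_v\geq0$ on $\Theta$ of mean $1$, for $v\in V$. We denote by $\mathcal D_k(v)$ the convex hull of the functions on $\Theta$ of the form
$$\pm\,\E\Big(\prod_{v'\in I}g_{v'}\circ\pi_{v'}\ \Big|\ \pi_v\Big),\qquad I\subset V\setminus\{v\},\quad |I|\leq k,\quad |g_{v'}|\leq1+F_{v'} .$$
\end{defi}

We shall attach a weighted system to each admissible family. The first step is a Cauchy--Schwarz argument. It plays the part of the generalized von Neumann theorem in \cite{GT} and of the strong linear forms estimate in \cite{CFZ}, but it requires no linear structure on the set of patterns.

\begin{lem}\label{cs}
Let $J\geq0$, $J^*=(J+1)2^{2^J}$ and $0<\eta\leq\epsilon\leq1$. Let $G$ be a finite abelian group and $M$ a finite set. Let $\sigma=(\sigma_0,\dots,\sigma_J)$ be a random element of $G^{J+1}$ such that each $\sigma_i/\sigma_j$ with $i\neq j$ takes each value with probability at most $\eta$. Let $\nu_0,\dots,\nu_J\geq0$ be functions on $G\times M$. Suppose that every average
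$$\E_{m\in M}\ \nu_{j_1}(x_1,m)\cdots\nu_{j_r}(x_r,m),\qquad r\leq J^*,$$
is at most $\epsilon/\eta$, and is within $\epsilon$ of $1$ if $x_1,\dots,x_r$ are distinct. If $g_0=\nu_0-1$ and $|g_j|\leq1+\nu_j$ for $j\geq1$, then
$$\Big|\E_{x,m,\sigma}\prod_{j=0}^Jg_j(x\sigma_j,m)\Big|\ll_J\epsilon^{1/J^*}.$$
\end{lem}

\begin{proof}
A \emph{diagram} consists of a finite set $B$ and a set of distinct words $w\in\{0,\dots,J\}^B$, each carrying a label $h_w$ which is one of the $g_j$ or one of the $1+\nu_j$. Its \emph{value} is
$$\E\prod_wh_w\Big(x\prod_{b\in B}\sigma^{(b)}_{w_b},\,m\Big),$$
where the $\sigma^{(b)}$ are independent copies of $\sigma$. Two distinct words give the same element of $G$ with probability at most $\eta$. Consider a diagram with at most $J^*$ words and no label $g_j$ with $j\geq1$. Expanding the product shows that its value is $O_J(1)$, and is $O_J(\epsilon)$ if the label $g_0$ occurs.

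Let $b\in B$ and $j\geq1$, and suppose that no word labelled $g_0$ has $w_b=j$. Replace $x$ by $x/\sigma_j^{(b)}$. The factors with $w_b=j$ then do not involve $\sigma^{(b)}$. Their product is at most $\Phi$ in absolute value, where $\Phi$ is obtained by changing each label $g_i$ to $1+\nu_i$. If $\Psi$ is the product of the other factors, the square of the value is at most
$$\E\Phi\cdot\E\big(\Phi\,(\E_{\sigma^{(b)}}\Psi)^2\big).$$
Here $\E\Phi=O_J(1)$. Open the square with a new copy $\sigma^{(b')}$ and replace $x$ by $x\sigma_j^{(b)}\sigma_j^{(b')}$. The second factor becomes the value of a diagram on $B\cup\{b'\}$, described as follows. A word with letter $j$ at $b$ gives one word, with $(j,j)$ at $(b,b')$ and a label $1+\nu_i$. A word with letter $i\neq j$ at $b$ gives two words, with $(i,j)$ and $(j,i)$, which keep its label. The new words are distinct. We call this the \emph{step} $(b,j)$.

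Start with $|B|=1$ and the words $0,\dots,J$ labelled $g_0,\dots,g_J$. Perform rounds $j=J,J-1,\dots,1$, where round $j$ consists of the steps $(b,j)$ for all $b$ present at its start. We claim that at the start of round $j$ no label $g_i$ with $i>j$ occurs, and that a word labelled $g_i$ has exactly one letter $\leq j$, namely $i$. Suppose this is so. A word labelled $g_j$ has the letter $j$ at one of the places to be treated, and so do its copies until that place is treated. Hence the label $g_j$ disappears. A word labelled $g_i$ with $i<j$ has no letter $j$ at an untreated place, so it is always copied and acquires only letters $j$. This proves the claim, and shows that all steps are allowed.

After $2^J-1$ steps we reach a diagram with at most $J^*$ words, in which $g_0$ occurs and no other $g_j$ does. Its value is $O_J(\epsilon)$.
\end{proof}

We use the theorem of Green and Tao in the following form.

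\smallskip
\noindent(GT) \emph{Fix $r\geq3$ and $\theta,\delta>0$, and let $H'$ be large. Any set of at least $\delta H'/\log H'$ positive integers in an interval of length $H'$, all free of prime factors below $H'^{\theta}$, contains at least $H'^2/(\log H')^{r+1}$ increasing arithmetic progressions of length $r$.}
\smallskip

\noindent This is \cite[Theorem 3.5]{GT}, applied on the most popular class modulo their $W$ with the majorant of \cite[\S9]{GT}. That majorant dominates all integers without small prime factors, and the estimates for it \cite[Propositions 9.5 and 9.6]{GT} are uniform in the position of the interval and hold for every reduced class.

Fix an admissible family. Put $\Delta=\prod_vA_v$ and $\rho_v=\Delta B_v/A_v$; the $\rho_v$ are distinct integers. Let $b\geq3$ be a fixed integer and let $Q$ be an integer tending to infinity.

\begin{lem}\label{seeds}
For large $Q$ there are an integer $1\leq d\leq Q^{b/4}$ and a set $\mathcal A$ of at least $Q^{b/3}$ integers, all congruent modulo $(d\Delta)^2$, with the following property. Let $\mathcal P$ be the set of primes in $[Q,Q^2]$ which split completely in $E(\mu_\ff)$ and do not divide $d$. For all $u\in\mathcal A$ and $v\in V$, the number $c_v(u)=u+d\rho_v$ is a product of at most $b$ primes from $\mathcal P$.
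\end{lem}

\begin{proof}
Put $H=Q^b$. By Chebotarev's theorem, $\gg H/\log H$ integers up to $H$ are products of split primes in $[Q,Q^2]$: take $b-2$ of the primes in $[Q,Q^{1+1/2b}]$, and one further prime. Cut $[1,H]$ into intervals of length $H^{1/4}$. Then $\gg H^{3/4}/\log H$ of these intervals contain $\gg H^{1/4}/\log H$ such integers. Apply (GT) in each of them, with $r>\max\rho_v-\min\rho_v$. For some $d\leq H^{1/4}$ we obtain $H/(\log H)^{O(1)}$ values of $u$ such that all $c_v(u)$ are products of this kind. Discard the $O(bH/Q)$ values divisible by a prime $p\geq Q$ dividing $d$, and pass to the most popular class modulo $(d\Delta)^2$.
\end{proof}

We now force $c_v(u)$ to divide $\ell_v(s)$, by a substitution of the kind used by Schinzel \cite{Sch}. Put $\kappa=d\Delta$. For any $Y$ we have
\begin{equation}\label{identity}
\ell_v\Big(\frac{u+Y}{\kappa}\Big)=c_v(u)\cdot\frac{A_v}{\kappa}\Big(\frac{Y}{c_v(u)}+1\Big).
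\end{equation}
The last factor depends only on $Y/c_v(u)$.

Fix $u^*\in\mathcal A$ and write $c_v^*=c_v(u^*)$. Fix $s_0$ such that all $\ell_v(s_0)$ are prime to $\kappa$. Let $W_1$ be the product of the primes $p\leq Q^3$ not dividing $\kappa$, and put $W=\kappa W_1$. Let $G$ be the subgroup of $\Q^\times$ generated by $\mathcal P$, taken modulo its $Q$-th powers. For $x\in G$, let $\langle x\rangle$ be the representative all of whose exponents lie in $[Q,2Q)$. Define $0\leq b_x<\kappa^2$ by $W_1\langle x\rangle b_x\equiv\kappa s_0-u^*\bmod\kappa^2$, and set
$$Y_x(m)=W_1\langle x\rangle(b_x+\kappa^2m),\qquad
P_{v,x}(m)=\frac{A_v}{\kappa}\Big(\frac{Y_{xc_v^*}(m)}{c_v^*}+1\Big).$$

\begin{lem}\label{forms}
For large $Q$ the following hold.

(1) $P_{v,x}(m)=\alpha m+\beta$ with coprime integers $0<\beta\leq\alpha\leq\exp(O(Q^3))$. Moreover $\beta\equiv1\bmod\ff$, and $\alpha$ has the same prime divisors as $W$.

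(2) If $x\neq x'$, then $P_{v,x}$ and $P_{v',x'}$ are not proportional.

(3) If $v\neq v'$, the class of $c_v(u)/c_{v'}(u)$ in $G$ is non-trivial and determines $u\in\mathcal A$.

(4) For each $u\in\mathcal A$ and $v\in V$, and all $x$ outside a proportion $2b/Q$ of $G$, we have
$$\ell_v(s)=c_v(u)P_{v,x/c_v(u)}(m)\qquad\text{with}\qquad s=(u+Y_x(m))/\kappa\in\Z .$$
\end{lem}

\begin{proof}
By (\ref{identity}), $c_v^*P_{v,x}(m)=\ell_v(s)$ for an integer $s\equiv s_0\bmod\kappa$. Also $\kappa P_{v,x}(m)$ is an integer congruent to $A_v$ modulo $W_1$. Since $c_v^*$ is prime to $\kappa$ and $c_v^*\equiv1\bmod\ff$, the values of $P_{v,x}$ are integers, prime to $W$ and congruent to $1$ modulo $\ff$. The leading coefficient is $A_v\kappa W_1\langle xc_v^*\rangle/c_v^*$, and (1) follows.

If $m$ is the root of $P_{v,x}$, the fractional part of $-\kappa^2m$ is $c_v^*/(W_1\langle xc_v^*\rangle)$, which determines $x$. This gives (2). The exponents of $c_v(u)/c_{v'}(u)$ lie in $[-b,b]$, so this ratio is determined by its class, which gives (3).

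For (4) put $x'=xc_v^*/c_v(u)$. Outside a proportion $2b/Q$ of $G$ we have $\langle x'\rangle=\langle x\rangle c_v^*/c_v(u)$. Then $b_{x'}=b_x$, because $c_v^*\equiv c_v(u)\bmod\kappa^2$. Hence $Y_{x'}(m)/c_v^*=Y_x(m)/c_v(u)$, and (\ref{identity}) applies.
\end{proof}

Put $T=\exp(Q^4)$ and $M=\Z\cap[1,2T]$. We need two standard sieve estimates, uniformly in the coefficients.

\begin{lem}\label{sieve}
There is $\theta>0$, depending only on $E$, with the following properties for large $Q$. Let $\cN^*$ be the set of elements of $\cN$ with no prime factor below $T^\theta$.

(1) The proportion of $m\in M$ with $P_{v,x}(m)\in\cN^*$ is $\gg_E W/(\varphi(W)\log T)$.

(2) For each $r_0$ there is a function $\nu\geq0$ on the positive integers with $\nu\gg_{E,r_0}\frac{\varphi(W)}W\log T$ on $\cN^*$, such that for $r\leq r_0$ the average
$$\E_{m\in M}\ \nu(P_{v_1,x_1}(m))\cdots\nu(P_{v_r,x_r}(m))$$
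is always at most $(\log T)^{O_{r_0}(1)}$, and is uniformly $1+o(1)$ if the $x_j$ are distinct.
\end{lem}

\begin{proof}
(1) Let $P_{v,x}=\alpha m+\beta$, $D=[E:\Q]$ and $1-g(p)=\prod_{\mathfrak p\mid p}(1-1/N\mathfrak p)$, the product being over primes of $E$. Fix a compact box in $E\otimes\mathbb R$ on which $1<N_E<2$, and dilate it by $Z=(\alpha T)^{1/D}$. By the choice of $\ff$, the class $\beta$ is a norm from $(\mathfrak o_E/\alpha)^\times$. So at least $\alpha^D\prod_{p\mid\alpha}(1-g(p))/\varphi(\alpha)$ classes $\xi$ modulo $\alpha$ have $N_E\xi\equiv\beta$.

Fix such a class, and let $j$ be squarefree and prime to $\alpha$. The number of $\xi$ in the class and in the dilated box with $j\mid N_E\xi$ is
$$c_E\,g(j)(Z/\alpha)^D+O\big(j^D(Z/\alpha)^{D-1}\big),\qquad c_E>0.$$
Here $Z/\alpha\geq T^{1/2D}$ and $g(p)\leq D/p$. By the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, if $\theta$ is small, then $\gg(Z/\alpha)^D\prod_{p<T^\theta,\,p\nmid\alpha}(1-g(p))$ of these $\xi$ have $N_E\xi\in\cN^*$. Summing over the classes and using Mertens' theorem for $E$, we get $\gg\alpha T/(\varphi(\alpha)\log T)$ elements. Each norm has at most $2/\theta$ prime factors, and each ideal has $O(1)$ generators in the box, so each norm occurs $O(1)$ times.

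(2) We follow the smoothed Goldston--Y\i ld\i r\i m computation in \cite{CFZ2}. Fix a smooth function $\chi$ supported on $[-1,1]$ with $\chi(0)=1$, and put $c_\chi=\int_0^\infty\chi'^2$. Put $R=T^{\min(\theta,1/10r_0)}$ and
$$\nu(a)=\frac{\varphi(W)\log R}{c_\chi W}\Big(\sum_{j\mid a}\mu(j)\chi\Big(\frac{\log j}{\log R}\Big)\Big)^2 .$$
The lower bound on $\cN^*$ is clear. Write $\chi(\log j/\log R)=\int j^{-z}\psi(\tau)\,d\tau$, with $z=(1+i\tau)/\log R$ and $\psi$ rapidly decreasing. Abbreviate $P_j=P_{v_j,x_j}$. Up to $O(R^{2r}/T)$, the average of the product of the $r$ squares is the integral of $\prod_{p\nmid W}E_p$ against $\prod_j\psi(\tau_j)\psi(\tau_j')$, where
$$E_p=\E_{m\bmod p}\prod_{j:\ p\mid P_j(m)}(1-p^{-z_j})(1-p^{-z_j'})=1+O_{r_0}(p^{-1-1/\log R}).$$
This gives the upper bound, and allows us to restrict to $|\tau_j|,|\tau_j'|\leq(\log R)^{1/2}$.

Suppose the $x_j$ are distinct. By Lemma \ref{forms} the resultants of the $P_j$ are non-zero and of size $\exp(O(Q^3))$. So the primes $p>Q^3$ dividing one of them have $\sum1/p=O(1/\log Q)$. For any other $p\nmid W$, the $P_j$ have distinct roots modulo $p$, and
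$$E_p=(1+O(p^{-2}))\prod_j\frac{(1-p^{-1-z_j})(1-p^{-1-z_j'})}{1-p^{-1-z_j-z_j'}} .$$
In our range $\prod_{p\nmid W}(1-p^{-1-z})=(1+o(1))zW/\varphi(W)$, since $\sum_{p\mid W}(\log p)/p\ll\log Q$. It remains to use the identity
$$\iint\frac{(1+i\tau)(1+i\tau')}{2+i\tau+i\tau'}\psi(\tau)\psi(\tau')\,d\tau\,d\tau'=c_\chi ,$$
which follows on differentiating $\chi(y)=\int e^{-y(1+i\tau)}\psi(\tau)\,d\tau$, squaring and integrating over $y>0$.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{system}
There are constants $C_k\geq1$, depending only on $E$ and $k$, with the following property. For any admissible family indexed by $V$, any $k_0$ and any $\epsilon>0$, there is a weighted system on $V$ such that, for all $k\leq k_0$, $v\in V$ and $\phi\in\mathcal D_k(v)$,

(a) $|\E F_v\phi|\leq C_k\|\phi\|_2+\epsilon$;

(b) $\|\max(|\phi|-C_k,0)\|_2\leq\epsilon$;

(c) $\E\prod_{v'\in e}F_{v'}\circ\pi_{v'}\leq\epsilon$ for every insoluble $e\subset V$ with $|e|\leq k_0$.
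\end{thm}

\begin{proof}
Take $b$ large in terms of $k_0$, and let $Q\to\infty$. Put
$$\Theta=G\times M,\qquad\Omega=G\times M\times\mathcal A,\qquad\pi_v(x,m,u)=(x/c_v(u),m).$$
Let $F_v(x,\cdot)$ be the indicator function of $\{m:P_{v,x}(m)\in\cN^*\}$, divided by its mean. Given $k\leq k_0$, take $\nu$ from Lemma \ref{sieve} with $r_0=(2k)^*$, and put $\nu_v(x,m)=\nu(P_{v,x}(m))$. Then $F_v\leq C\nu_v$, where $C\geq1$ depends only on $E$ and $k$.

A generator of $\mathcal D_k(v)$ has the form
$$\phi(x,m)=\pm\,\E_{u\in\mathcal A}\prod_{v'\in I}g_{v'}\big(xc_v(u)/c_{v'}(u),\,m\big).$$
A product of two generators is an average of the same shape over $(u,u')\in\mathcal A^2$, with at most $2k$ factors. By Lemma \ref{forms}(3), its multipliers together with $\sigma_0=1$ satisfy the hypothesis of Lemma \ref{cs} with $\eta=Q^{-b/3}$. As $b$ is large, $\eta(\log T)^{O_{r_0}(1)}=o(1)$. Therefore $\E(\nu_v-1)\phi^2=o(1)$ uniformly for $\phi\in\mathcal D_k(v)$. Now (a) follows from
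$$|\E F_v\phi|^2\leq\E F_v\phi^2\leq C\,\E\nu_v\phi^2=C\|\phi\|_2^2+o(1).$$

A generator is at most $C^k\,\E(\prod_{v'\in I}(1+\nu_{v'})\circ\pi_{v'}\mid\pi_v)$ in absolute value. By Lemmas \ref{forms}(3) and \ref{sieve}(2), this conditional expectation has first moment $2^{|I|}+o(1)$ and second moment $4^{|I|}+o(1)$. So it is within $o(1)$ of $2^{|I|}$ in $L^2$, and (b) follows by convexity.

Finally, $c_v(u)\in\cN$ and $\cN$ is closed under multiplication. If $e$ is insoluble, only the exceptional pairs $(x,u)$ of Lemma \ref{forms}(4) contribute to (c). They have proportion $O(1/Q)$, and for each of them the average over $m$ is $O(1)$ by Lemma \ref{sieve}(2).
\end{proof}

\section{A transference principle}

Fix $n\geq2$ and distinct integers $h_1,\dots,h_n$.

\begin{defi}
A \emph{configuration} is a finite set $V\subset\Z^N\times\Z^{N'}$ together with a set $\cE$ of at least two \emph{edges}
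$$e=(v_e+h_1d_e,\dots,v_e+h_nd_e)\in V^n,\qquad v_e,d_e\in\Z^{N+N'},$$
such that

(C1) the first $N$ coordinates of each $d_e$ are $0$ or $1$, and not all $0$;

(C2) the vectors $d_e$ are pairwise non-proportional;

(C3) if $v\in V$ does not belong to $e$, then $v-v_e\notin\Q d_e$.
\end{defi}

We shall construct a configuration in which every admissible family has a soluble edge. A \emph{line} in $\cW=\{1,\dots,n\}^N$ is a tuple $\lambda=(w_1,\dots,w_n)$ of words which agree outside a non-empty set $J$ of places, with $w_i$ equal to $i$ on $J$. Put $C=C_{2^n}$. By the density Hales--Jewett theorem \cite{FK}, we can fix $N$ such that every subset of $\cW$ of density at least $1/(5C^2)$ contains a line.

Let $\Lambda=1+2\max|h_i|$. The integers $s_w=\sum_{j=1}^Nh_{w(j)}\Lambda^j$, $w\in\cW$, are distinct. Let $R$ be a large prime. A \emph{cube} is a triple $c=(\mathbf r,\xi,\eta)$ with $\mathbf r\in\{1,\dots,R\}^{\cW}$ and integers $R/3<\xi<2R/3$ and $1\leq\eta\leq R/(3\max|s_w|)$. Its vertices are
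$$v_w(c)=\big((h_{w(j)})_{j\leq N},\ ((s_w-s_{w'})r_{w'})_{w'\in\cW},\ \xi+s_w\eta\big),\qquad w\in\cW.$$
Let $V_w$ be the set of vectors of this form, with the last coordinate replaced by an arbitrary element of $\{0,\dots,R-1\}$. Let $V$ be the disjoint union of the $V_w$. The group $\Z/R$ acts on $V$ by shifting the last coordinate cyclically.

Since $v_w(c)$ does not depend on $r_w$, we have $|V_w|=R^{|\cW|}$. So there are many more directions than vertices, as in an arithmetic Kakeya set (compare \cite{GR}), and we can afford to use each direction only once.

\begin{lem}\label{select}
For large $R$ there is a configuration $(V,\cE)$, with $\cE$ partitioned into non-empty sets $\cE_\lambda$ indexed by the lines, such that for each line $\lambda=(w_1,\dots,w_n)$ and all $G_i:V\to[-1,1]$,
\begin{equation}\label{cut}
\E_{(v_1,\dots,v_n)\in\cE_\lambda}\prod_iG_i(v_i)=\E_c\prod_iG_i(v_{w_i}(c))+O(R^{-1/2}).
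\end{equation}
\end{lem}

\begin{proof}
For each $(\mathbf r,\eta)$ choose $\lambda$ and $\xi$ uniformly and independently, and put $(v_{w_i}(\mathbf r,\xi,\eta))_i$ into $\cE_\lambda$. This is an edge with direction $(1_J,\Lambda_J\mathbf r,\Lambda_J\eta)$, where $\Lambda_J=\sum_{j\in J}\Lambda^j$. Conditions (C1) and (C2) are clear, and (C3) follows by looking at the first $N$ coordinates.

By multilinearity it suffices to check (\ref{cut}) for $G_i=\pm1$. There are $\exp(O(R^{|\cW|}))$ such choices and $\gg R^{|\cW|+1}$ independent trials. By Hoeffding's inequality and the union bound, (\ref{cut}) holds for all of them with positive probability.
\end{proof}

Until the end of this section, suppose that an admissible family indexed by $V$ is given for each large prime $R$. Apply Theorem \ref{system} to it with $k_0=R$ and $\epsilon=1/R$, and write $F(\omega,v)=F_v(\pi_v\omega)$.

Fix a non-principal ultrafilter on the primes $R$, and write $\lim$ for the limit along it. An ultraproduct of finite probability spaces carries the Loeb probability measure; see \cite{ES}. A uniformly bounded sequence of functions defines a measurable function on it, which we call \emph{internal}, and whose integral is the limit of the averages. Every bounded measurable function is almost everywhere equal to an internal one. Let $\mathcal H$ be the real $L^2$ space of the ultraproduct of the spaces $\Omega\times V$. A \emph{vertex function} is an internal function of the form $g_v(\pi_v\omega)$. The closure $\mathcal H_0$ of the vertex functions is the $L^2$ space of a sub-$\sigma$-algebra.

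An internal function $\Psi$ has \emph{order at most $k$} if there is a constant $B$ such that, for all $R$ and $v$, the function $\Psi(\cdot,v)/B$ is a convex combination of products
$$\pm\prod_{v'\in I}g_{v'}\circ\pi_{v'},\qquad|I|\leq k,\quad|g_{v'}|\leq1 .$$
It is \emph{remote} if, in addition, the total weight of the products with $v\in I$ can be taken to tend to $0$ on average over $v$. The functions of finite order form an algebra, and so do the remote ones.

\begin{lem}\label{riesz}
For each $k$ there is $F^{(k)}\in\mathcal H_0$ with $\|F^{(k)}\|\leq C_k$ and with the following properties.

(1) Let $\phi(\omega,v)=\phi_v(\pi_v\omega)$ with $\phi_v\in B\cdot\mathcal D_k(v)$, where $B$ is independent of $R$ and $v$. Then $\phi$ defines a bounded element of $\mathcal H_0$, and $\lim\E F\phi=\langle F^{(k)},\phi\rangle$.

(2) If $\Psi$ is remote of order at most $k$, then $\lim\E F\Psi=\langle F^{(k)},\Psi\rangle$.
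\end{lem}

\begin{proof}
The sequences $\phi$ in (1) form a vector space. By (b), each is within $o(1)$ of a vertex function in $L^2$. By (a), $|\lim\E F\phi|\leq C_k\|\phi\|$. Hence (1) follows from the Riesz representation theorem. For (2), delete the products with $v\in I$. This changes neither side, since each $F_v$ has mean $1$. Then take the conditional expectation with respect to $\pi_v$ and apply (1).
\end{proof}

The functions $F^{(k)}$ need not be non-negative, and their norms may grow with $k$. We show that their structured part is independent of $k\geq2^n$, and deduce that it is non-negative.

For internal functions $G_\varepsilon$ indexed by $0\neq\varepsilon\in\{0,1\}^n$, define the dual function
$$D((G_\varepsilon))(\omega,v)=\E_{\mathbf j\in(\Z/R)^n}\prod_{\varepsilon\neq0}G_\varepsilon(\omega,v+\varepsilon\cdot\mathbf j).$$
Write $D(G)$ when all $G_\varepsilon$ equal $G$. The Gowers seminorm is given by $\|G\|_U^{2^n}=\langle G,D(G)\rangle$.

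If the $G_\varepsilon$ have order at most $k$, then $D((G_\varepsilon))$ is remote of order at most $2^nk$. Indeed, given $v+\varepsilon\cdot\mathbf j$, the point $v$ is uniformly distributed on an orbit of size $R$, so it lies in a set $I$ used at $v+\varepsilon\cdot\mathbf j$ with probability at most $k/R$.

\begin{lem}\label{gowers}
If $\Gamma\in\mathcal H_0$ is orthogonal to $D((g_\varepsilon))$ for all vertex functions $g_\varepsilon$, then it is orthogonal to every finite product of dual functions of internal functions.
\end{lem}

\begin{proof}
In a product of dual functions, write the shift of the $i$-th factor as $\mathbf j+\mathbf j_i$, with $\mathbf j$ common to all factors, as in \cite[\S6]{GT}. This expresses the product as an average of dual functions of uniformly bounded functions. Approximating $\Gamma$ by an internal function and using the pigeonhole principle, we reduce to a single dual function.

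Suppose that $\langle\Gamma,D((G_\varepsilon))\rangle\neq0$. This is a Gowers inner product with $\Gamma$ at the vertex $0$. The Cauchy--Schwarz inequality in the direction $j_1$ shows that it remains non-zero when the functions on the face $\varepsilon_1=1$ are replaced by those on the face $\varepsilon_1=0$. Only two factors are unbounded, both equal to $\Gamma$, so this is justified by continuity in $L^2$. By the same continuity we may replace the second copy of $\Gamma$ by a vertex function close to it. Repeat this in the directions $j_2,\dots,j_n$. At the end all the $G_\varepsilon$ are vertex functions, contrary to the hypothesis.
\end{proof}

Let $\mathcal B$ be the algebra generated by the functions $D(G)$ with $G$ of finite order. It contains $1$, and its elements are remote. Let $\Pi$ be the conditional expectation onto the $\sigma$-algebra generated by $\mathcal B$; this is an analogue of a Host--Kra factor \cite{HK}. By the Weierstrass theorem, every bounded function measurable for this $\sigma$-algebra is an $L^2$ limit of a uniformly bounded sequence in $\mathcal B$. Put
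$$\widetilde F=F^{(2^n)},\qquad f=\Pi\widetilde F .$$

\begin{lem}\label{positive}
We have $f\geq0$ and $\|f\|\leq C$. Moreover $\|g-\Pi g\|_U=0$ for every vertex function $g$.
\end{lem}

\begin{proof}
Let $\Psi\in\mathcal B$, and let $k\geq2^n$ be at least the order of $\Psi^2$. By Lemma \ref{riesz}(2), the function $\Gamma=F^{(k)}-\widetilde F$ satisfies the hypothesis of Lemma \ref{gowers}. Hence
$$\langle f,\Psi^2\rangle=\langle\widetilde F,\Psi^2\rangle=\langle F^{(k)},\Psi^2\rangle=\lim\E F\Psi^2\geq0 .$$
Letting $\Psi$ approximate the indicator function of $\{f<0\}$ gives $f\geq0$. Also $\|f\|\leq\|\widetilde F\|\leq C$.

The function $G=g-\Pi g$ is an $L^2$ limit of uniformly bounded functions $G_i$ of finite order. Since $D(G_i)\in\mathcal B$, we get $\|G\|_U^{2^n}=\lim_i\langle G,D(G_i)\rangle=0$.
\end{proof}

For a line $\lambda$, let $\mathcal I_\lambda(G_1,\dots,G_n)$ be the integral of $\prod_iG_i(\omega,v_i)$ over the ultraproduct of the spaces $\Omega\times\cE_\lambda$. By (\ref{cut}), the law of $v_i$ is within $o(1)$ in total variation of the law of $v_{w_i}(c)$. The latter has density at most $4$ on $V_{w_i}$. So $\mathcal I_\lambda$ is defined for non-negative measurable functions, and is $L^2$-continuous in each variable when the others are bounded.

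\begin{lem}\label{gvn}
If all but one of the arguments of $\mathcal I_\lambda$ are bounded, then taking $\widetilde F$ or $f$ as the remaining argument gives the same value.
\end{lem}

\begin{proof}
By continuity and Lemma \ref{positive}, it suffices to show that $\mathcal I_\lambda(G_1,\dots,G_n)=0$ when the $G_i$ are internal and one of them has $\|G_i\|_U=0$. By (\ref{cut}) we may average over cubes instead of edges. The indicator function of the rectangle of pairs $(\xi,\eta)$ is approximated in $L^1((\Z/R)^2)$ by a bounded combination of characters. Each character is a product of characters of $\xi+s_{w_1}\eta$ and $\xi+s_{w_2}\eta$, and multiplication by a character preserves the $U^n$ norm.

For fixed $\omega$ and $\mathbf r$, the resulting averages over $(\xi,\eta)\in(\Z/R)^2$ are bounded by a constant times the $U^n$ norm of $G_i$ on the corresponding orbit. This is the generalized von Neumann inequality for bounded functions (\cite[\S5]{GT}). Now average over $\omega$ and $\mathbf r$ and apply H\"older's inequality.
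\end{proof}

The next proof uses the densification idea of Conlon, Fox and Zhao \cite{CFZ}.

\begin{prop}\label{count}
Let $I\subset\{1,\dots,n\}$, and let $g_i$ be vertex functions for $i\notin I$. Then
$$\lim\ \E_{\omega\in\Omega,\ e\in\cE_\lambda}\prod_{i\in I}F(\omega,v_i)\prod_{i\notin I}g_i(\omega,v_i)
=\mathcal I_\lambda\big((f)_{i\in I},(g_i)_{i\notin I}\big),$$
and the integral converges absolutely.
\end{prop}

\begin{proof}
We may assume $g_i\geq0$, and we use induction on $|I|$. The case $I=\emptyset$ is the definition. Suppose, for instance, that $1\in I$. For $i\geq2$ write $G_i=f$ if $i\in I$, and $G_i=g_i$ otherwise.

Given $v$, average the product of the factors with $i\geq2$ on the left over the edges with $v_1=v$. Take its conditional expectation with respect to $\pi_v$, and multiply by the density of $v_{w_1}(c)$ on $V$ at $v$. Call the result $\phi_v$, with $\phi_v=0$ if there is no such edge. Then $\phi_v\in B\cdot\mathcal D_{n-1}(v)$ for a constant $B$, and $\E F_v\phi_v$ and $\E|\phi_v|$ are bounded by (a) and (b). By Lemma \ref{riesz}(1), the left side therefore equals $\langle\widetilde F,\phi\rangle$.

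By induction, $\langle g,\phi\rangle=\mathcal I_\lambda(g,G_2,\dots,G_n)$ for every vertex function $g$. By monotone convergence this holds for all non-negative $g\in\mathcal H_0$. Hence
$$\langle\widetilde F,\phi\rangle=\mathcal I_\lambda(\widetilde F,G_2,\dots,G_n),$$
with absolute convergence. By Lemma \ref{gvn} we may replace $\widetilde F$ by $f$ once each $G_i$ is replaced by $\min(G_i,a)$. Let $a\to\infty$, using dominated convergence for $\widetilde F$ and monotone convergence for $f$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{soluble}
There is a configuration $(V,\cE)$ such that every admissible family indexed by $V$ has a soluble edge.
\end{thm}

\begin{proof}
Otherwise we may choose, for each large prime $R$, a family with no soluble edge. By (c) and Proposition \ref{count}, $\mathcal I_\lambda(f,\dots,f)=0$ for every line $\lambda$. Applying (\ref{cut}) to $\min(f,1)$, we find that for almost every $(\omega,c)$ the set
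$$\{w\in\cW:\ f(\omega,v_w(c))>0\}$$
contains no line. So this set has density less than $1/(5C^2)$.

On the other hand, regard $f(\omega,v_w(c))$ as a random variable in $(\omega,c,w)$. It has mean $1$, by Proposition \ref{count} with $|I|=1$ and $g_i=1$. Its mean square is at most $4C^2$. By the Cauchy--Schwarz inequality it is positive with probability at least $1/(4C^2)$, a contradiction.
\end{proof}

\section{Application to norm varieties}

Let $Y$ be the affine variety over $\Q$ with equations
$$N_L(y_i)=t+h_i\qquad(1\leq i\leq n),$$
and let $\cY$ be the model given by a basis of $\mathfrak o_L$. Fix a configuration as in Theorem \ref{soluble}. For variables $z_0$ and $\bz=(z_1,\dots,z_{N+N'})$, put
$$X_v=z_0+v\cdot\bz\quad(v\in V),\qquad D_e=d_e\cdot\bz\quad(e\in\cE).$$
Let $Z$ be the variety
$$X_v=N_L(y_v)\neq0\quad(v\in V),\qquad D_e=N_K(\delta_e)\neq0\quad(e\in\cE).$$
Each edge $e=(v_1,\dots,v_n)$ defines a morphism
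$$\phi_e:Z\longrightarrow Y,\qquad t=\frac{z_0+v_e\cdot\bz}{D_e},\qquad y_i=\frac{y_{v_i}}{\iota(\delta_e)} .$$
It is smooth, hence open on $\Q_p$-points. The use of linear forms in which every selected subset yields a solution of the same equation goes back to Heath-Brown \cite{HB}, in the case of pairs.

Let $S_0$ be a finite set of primes containing those which divide $\ff\prod_{i<j}(h_i-h_j)$, ramify in $L$, or are at most $|V|+|\cE|+N$. By (C3) we may also assume that $v-v_e$ and $d_e$ are linearly independent modulo every $p\notin S_0$ whenever $v\notin e$. For $p\notin S_0$, let $Z_p^\circ\subset Z(\Q_p)$ be the open set on which all coordinates are integral and all $\delta_e$ are units.

\begin{lem}\label{local}
(1) $Z(\Q_p)\neq\emptyset$ for every prime $p$.

(2) For $p\notin S_0$ and $e\in\cE$, the set $\phi_e(Z_p^\circ)$ consists of all points of $\cY(\Z_p)$ with $\prod_i(t+h_i)\neq0$.
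\end{lem}

\begin{proof}
(1) Let $a$ be a large multiple of $[K:\Q]$. Take $z_0=p^{-a(N+1)}$, $z_j=p^{-aj}$ for $1\leq j\leq N$, and $z_j=0$ for $j>N$. By (C1), all $X_v$ and $D_e$ are $[K:\Q]$-th powers in $\Q_p^\times$. So they are norms from $K_p$, and hence from $L_p$.

(2) One inclusion is clear. Let $(t,y_1,\dots,y_n)$ be such a point. Fewer than $p$ hyperplanes do not cover a vector space over $\mathbb F_p$. So there is an integral $\bz$ for which all $D_{e'}$, and all $(v-v_e+td_e)\cdot\bz$ with $v\notin e$, are units. Put $z_0=(td_e-v_e)\cdot\bz$. Then $X_v$ is a unit for $v\notin e$. Since $p$ is unramified, we can choose units $\delta_{e'}$, and units $y_v$ for $v\notin e$, with the required norms. Finally put $y_{v_i}=y_i\iota(\delta_e)$.
\end{proof}

We need the theorem of Browning and Matthiesen \cite[Theorem 1.3]{BM}: \emph{if $f_1,\dots,f_r$ are pairwise non-proportional linear forms in two variables over $\Q$, then the variety $N_K(\delta_j)=f_j\neq0$, $1\leq j\leq r$, satisfies the Hasse principle and weak approximation.}

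\begin{prop}\label{one-edge}
Let $S\supset S_0$ be finite, and let $U$ be a non-empty open subset of $\prod_{p\in S}Z(\Q_p)$. Then $\phi_e(U)$ contains a point of $\cY(\Z_S)$ for at least one edge $e$.
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $\bz$.} Let $\bz''$ have its first $N$ coordinates equal to $1$ and the others equal to $0$. Then $1\leq d_e\cdot\bz''\leq N$. Choose a vector $\bz'$ over $\Z_S$ in the projection of $U$, and restrict to the plane $\bz=\lambda\bz'+\mu\bz''$. By (C2) and (C3), for general $\bz'$ the binary form $D_e$ has non-zero resultant with each $D_{e'}$, $e'\neq e$, and with each $(v-v_e)\cdot\bz$, $v\notin e$. We may also assume that the numbers $v\cdot\bz'$ are distinct. Let $S_1$ be the set of primes outside $S$ which divide one of these resultants.

Apply the theorem of Browning and Matthiesen to the forms $D_e$, approximating $(\lambda,\mu)=(1,0)$ on $S$ and using $(0,1)$ on $S_1\cup\{\infty\}$. We obtain a rational $\bz$ and elements $\delta_e\in K^\times$ which are part of a point
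$$(z_{0,p},\bz,(y_{v,p})_v,(\delta_e)_e)_{p\in S}\in U .$$
Moreover the numbers $v\cdot\bz$ are distinct, and at $S_1$ the pair $(\lambda,\mu)$ is primitive and all $D_e$ are units.

Let $S_2$ be the finite set of primes $p\notin S$ at which $\bz$ is not integral, or some $D_e$ or some $(v-v')\cdot\bz$ with $v\neq v'$ is not a unit. We claim that for $p\in S_2$ there is $z_{0,p}\in\Q_p$ such that
\begin{equation}\label{val}
\ord_pX_v(z_{0,p})\in\ord_pN_K(K_p^\times),\qquad\ord_pX_v(z_{0,p})\geq\ord_pD_e\quad\text{whenever }v\in e .
\end{equation}
Let $a=\min(\ord_p\lambda,\ord_p\mu)$. Then $\ord_pD_e=a$ for all edges but at most one. If there is no exception, choose $z_{0,p}$ so that all $X_v$ have valuation $a$; this is possible as $p>|V|$. If $e$ is the exception, then $p\notin S_1$, $\ord_pD_e>a$, and $(v-v_e)\cdot\bz$ has valuation $a$ for all $v\notin e$. Take $z_{0,p}=tD_e-v_e\cdot\bz$ with all $t+h_i$ units. Then $X_v$ has valuation $\ord_pD_e$ for $v\in e$, and valuation $a$ otherwise. Since every $D_e$ is a norm and $|\cE|\geq2$, the claim follows.

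\emph{Step 2: an admissible family.} The sets $\phi_e(U)$ are open, and a point of $Y$ is determined by $y_1,\dots,y_n$. So there are neighbourhoods $U_v$ of $(y_{v,p})_{p\in S}$, and a multiple $m$ of $\ff$ whose set of prime divisors is $S$, with the following property. A rational point of $Y$ lies in $\phi_e(U)$ as soon as
\begin{equation}\label{near}
y_i\in U_{v_i}\cdot\iota(\alpha_i/\delta_e)\qquad\text{with}\qquad\alpha_i\equiv1\bmod m\qquad(1\leq i\leq n).
\end{equation}
Let $m'$ be as in Proposition \ref{norms}. By the Chinese remainder theorem we can choose, for one $v$ after another,

$\bullet$ $y_v\in\mathfrak o_{L,S}\cap U_v$ of positive norm, a unit at $S_2$, with $X_v(z_{0,p})/N_L(y_v)\in1+m'\Z_p$ for $p\in S$;

$\bullet$ $\beta_v$ as in Proposition \ref{norms}(2), a unit at $S_2$;

$\bullet$ $\gamma_v\in\mathfrak o_{K,S_2}$ with $\gamma_v\equiv1\bmod m'$ and $\ord_pN_K(\gamma_v)=\ord_pX_v(z_{0,p})$ for $p\in S_2$,

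\noindent in such a way that the positive numbers $T_v=N_L(y_v)N_K(\beta_v\gamma_v)$ are pairwise coprime outside $S\cup S_2$. If $p\notin S\cup S_2$ divides $T_v$, define $z_{0,p}$ by $X_v(z_{0,p})=T_v$; the other $X_{v'}(z_{0,p})$ are then units. Let $S_3$ consist of these primes together with $S\cup S_2$.

For all $p\in S_3$ and $v\in V$, the quotient $X_v(z_{0,p})/T_v$ is a unit in $1+m'\Z_p$. Take $z^*\in\Z_{S_3}$ close to $z_{0,p}$ for all $p\in S_3$, and let $A$ be a high power of $\prod_{p\in S_3}p$. The polynomials
$$\ell_v(s)=X_v(z^*+As)/T_v$$
have integer coefficients and distinct roots. Their values are prime to $S_3$ and congruent to $1$ modulo $m'$. A prime outside $S_3$ exceeds $|V|$ and divides no leading coefficient. So the family is admissible.

\emph{Step 3: the point.} By Theorem \ref{soluble} there are an edge $e$ and an integer $s$ with $\ell_v(s)\in\cN$ for all $v\in e$. By Proposition \ref{norms}(1), $\ell_v(s)=N_K(\alpha_v)$ with $\alpha_v\equiv1\bmod m$. Put $t=(z^*+As+v_e\cdot\bz)/D_e$. For $v=v_i$ we have
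$$t+h_i=N_L(y_v)\,N_K(\beta_v)\,N_K(\gamma_v\alpha_v/\delta_e).$$
The last factor lies in $\Z_S$ by (\ref{val}). Proposition \ref{norms}(2) gives $\alpha_v'\in\mathfrak o_{K,S}$ with $\alpha_v'\delta_e\equiv1\bmod m$ and $t+h_i=N_L(y_v\iota(\alpha_v'))$. The elements $y_i=y_{v_i}\iota(\alpha'_{v_i})$ define a point of $\cY(\Z_S)$ which satisfies (\ref{near}).
\end{proof}

\begin{thm}\label{thm-Y}
The closure of $Y(\Q)$ in $Y(\Af)$ has non-empty interior.
\end{thm}

\begin{proof}
For a pair $(S,U)$ as in Proposition \ref{one-edge} and an edge $e$, consider the non-empty open set
$$O_e(S,U)=\phi_e(U)\times\prod_{p\notin S}\cY(\Z_p)\subset Y(\Af).$$
Suppose that the theorem is false. Then $O_e(S,U)$ contains a non-empty open set $U_1\times\prod_{p\notin S'}\cY(\Z_p)$, with $S'\supset S$, which has no rational point. Put
$$U'=\Big(U\times\prod_{p\in S'\setminus S}Z_p^\circ\Big)\cap\phi_e^{-1}(U_1).$$
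Since $Y$ is smooth and geometrically integral, the points with $\prod_i(t+h_i)\neq0$ are dense in $U_1$. So $U'$ is non-empty by Lemma \ref{local}(2). By the same lemma, $O_{e'}(S',U')\subset O_{e'}(S,U)$ for every edge $e'$. By construction $O_e(S',U')$ has no rational point.

Start from $S_0$ and $\prod_{p\in S_0}Z(\Q_p)$, which is non-empty by Lemma \ref{local}(1), and apply this to each edge in turn. We arrive at a pair $(S,U)$ for which no $O_e(S,U)$ has a rational point. This contradicts Proposition \ref{one-edge}.
\end{proof}

\begin{cor}\label{cor-X}
Let $X$ be as in Theorem \ref{main}. Then the closure of $X(\Q)$ in $X(\Af)$ has non-empty interior.
\end{cor}

\begin{proof}
If $n=1$ then $X$ is an affine space, so assume $n\geq2$. Write $c\gamma^n=N_L(x_0)$ with $\gamma\in\Q^\times$ and $x_0\in L^\times$. Dividing $\gamma$ by a suitable $[L:\Q]$-th power, we may assume that the numbers $h_i=-a_i/\gamma$ are integers. After replacing $(t,x)$ by $(\gamma t,x_0x)$, the equation of $X$ is $N_L(x)=\prod_i(t+h_i)$.

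The morphism $Y\to X$ given by $x=y_1\cdots y_n$ is smooth where $\prod_i(t+h_i)\neq0$. It is surjective on $\Z_p$-points for $p\notin S_0$. Indeed, all but at most one of the $t+h_i$ are units, hence norms of units $y_i$, and the remaining $y_i$ is determined by $x$. So the image of a non-empty open subset of $Y(\Af)$ has non-empty interior, and Theorem \ref{thm-Y} applies.
\end{proof}

\begin{cor}\label{cor-model}
Let $X$ be as in Theorem \ref{main}. There are a rational point $P$ of $X$ and an integer $A\geq1$ such that the substitution $(t,x)=P+A\mathbf w$ turns the equation of $X$ into that of a hypersurface $\mathcal X$ over $\Z$ with $\mathcal X(\Z)$ dense in $\prod_p\mathcal X(\Z_p)\neq\emptyset$.
\end{cor}

\begin{proof}
Take $P$ in the interior of the closure of $X(\Q)$. For sufficiently divisible $A$, this interior contains the set of adelic points congruent to $P$ modulo $A$. After clearing denominators in the equation, that set is $\prod_p\mathcal X(\Z_p)$.
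\end{proof}

\begin{exam}
For any $a\in\Q^\times$ and any distinct $a_1,\dots,a_n\in\Q$, both corollaries apply to the generalised affine Ch\^atelet surface
$$x^2-ay^2=(t-a_1)\cdots(t-a_n).$$
This includes $x^2+y^2=t(t-2)(t-10)$, for which strong approximation with Brauer--Manin obstruction fails because of a compact real component (\cite[Example 6.2]{DW}, \cite[\S2]{CWX}). So the open set in Theorem \ref{main} cannot always be the projection of the whole Brauer--Manin set.
\end{exam}

\end{document}
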